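\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Og}{{\mathcal O}_{\gamma}(K)}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Fc}{{\mathcal F}}

\begin{document}
\title[$C^*$-algebras of self-similar sets]
{A short proof of pure infiniteness for $C^*$-algebras of self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the self-similar set of a finite system $\gamma$ of proper
contractions. Kajiwara and Watatani attached a Cuntz-Pimsner algebra
${\mathcal O}_{\gamma}(K)$ to $\gamma$ and proved that the open set
condition makes it simple and purely infinite. We give a short,
elementary proof of their theorem. It uses the open set condition only
to know that $K$ has more than one point, so the conclusion holds for
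systems with arbitrary overlaps.
\end{abstract}

\maketitle

\section{Introduction}
Self-similar sets are a natural source of purely infinite simple
$C^*$-algebras, the model being the Cantor set and the Cuntz algebra
\cite{C}. In this paper we show that pure infiniteness of the algebra of
a general self-similar set comes from two elementary facts: every
non-empty open subset contains a small copy of the whole set, and a
proper contraction has at most one fixed point.

Let $\gamma=(\gamma_1,\dots,\gamma_N)$, $N\geq 2$, be proper
contractions with self-similar set $K$. The continuous functions on the
union of their cographs form a Hilbert bimodule $X$ over $A=C(K)$, whose
Cuntz-Pimsner algebra is denoted by $\Og$. The main theorem of Kajiwara
and Watatani \cite[Theorem 3.7]{KW} says that $\Og$ is simple and purely
infinite under the open set condition in $K$. Their proof is parallel to
their proof for rational functions \cite{KW2}, and Ionescu and Watatani
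\cite{IW} carried it over to Mauldin-Williams graphs. It approximates a
positive element by a finite sum of homogeneous terms, and cuts the sum
down by a function in $A$. This function has to annihilate the terms of
non-zero degree while almost preserving the norm of the term of degree
zero, which is an operator on $X^{\otimes n}$. To build it, they identify
$X^{\otimes n}$ with the functions on a path space, choose a bump
function by means of an aperiodic word, and copy it to all $N^n$
branches, which the open set condition keeps apart. Only afterwards is
the term of degree zero compressed into $A$.

We reverse the order of these two steps. If the whole sum is first
compressed by a vector of $X^{\otimes n}$, then its term of degree zero
becomes a function on $K$, and every other term becomes a creation
operator or the adjoint of one. It is now enough to cut down by a single
bump function, placed where this function is large and away from finitely
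many fixed points. Path spaces, invariant functions, aperiodic words and
the open set condition all drop out, and the norm estimates are replaced
by one operator inequality. We obtain that $\Og$ is simple and purely
infinite whenever $K$ is not a single point (Theorem \ref{thm:main}).
Apart from basic facts on $C^*$-algebras and Hilbert modules, the proof
quotes only Pimsner's construction of the algebra \cite{Pi}.

The individual tools are familiar. Removing the terms of non-zero degree
by a compression goes back to Cuntz \cite{C}, and bump functions with
disjoint translates are standard for topologically free actions, see
\cite{AS}. The closest argument we know is Katsura's proof of the
uniqueness theorem for topological graphs \cite[Section 5]{Ka1}, which
compresses into the coefficient algebra with the help of non-returning
sets of paths. Our Lemma \ref{lemma:invertible} is the observation
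underlying \cite[Lemma 3.3]{KW}.

We note that simplicity alone is known by other methods, which need no
separation condition. One can use the criterion of Schweizer \cite{S}
(see also Mukohara and Suzuki \cite{MS}) or that of Muhly and Tomforde
\cite{MT}. Ionescu, Muhly and Vega \cite{IMV} applied the latter to
iterated function systems, and the fixed points of the composed
contractions appear there as base points of loops. For pure
infiniteness there are general theorems of Katsura \cite{Ka4} and of
Bardadyn, Kwa\'sniewski and Lebedev \cite{BKL}. The first concerns
topological graphs, where the cographs cannot branch, and the second
concerns transfer operators of single-valued maps. We do not know an
earlier proof of pure infiniteness for arbitrary overlaps.

\section{Self-similar sets and their Cuntz-Pimsner algebras}
Throughout, $(K,d)$ is a non-empty compact metric space and
$\gamma=(\gamma_1,\dots,\gamma_N)$, $N\geq 2$, is a system of
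{\it proper contractions} of $K$. This means that for some constants
$0<r'\leq r<1$,
\[
r'\,d(x,y)\leq d(\gamma_i(x),\gamma_i(y))\leq r\,d(x,y)
\qquad (x,y\in K,\ 1\leq i\leq N).
\]
We always suppose that $K$ is {\it self-similar}, that is,
$K=\bigcup_i\gamma_i(K)$. For a word $w$ in $W_m:=\{1,\dots,N\}^m$ we
write $\gamma_w=\gamma_{w_1}\circ\dots\circ\gamma_{w_m}$.

The {\it open set condition in $K$} asks for a non-empty open set
$V\subset K$ whose images $\gamma_1(V),\dots,\gamma_N(V)$ are pairwise
disjoint subsets of $V$. Since $N\geq 2$, it forces $K$ to have more
than one point.

\begin{lemma}\label{lemma:K}
Let $U$ be a non-empty open subset of $K$.
\begin{enumerate}
\item There are $m\geq 1$ and $w\in W_m$ with $\gamma_w(K)\subset U$.
\item If $K$ has more than one point, then for each $n\geq 1$ there is a
non-empty open set $U_0\subset U$ such that
$\gamma_w(U_0)\cap U_0=\emptyset$ for all $w\in W_1\cup\dots\cup W_n$.
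\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sets $\gamma_w(K)$, $w\in W_m$, cover $K$ and have diameter at
most $r^m\operatorname{diam}K$. For large $m$, one that contains a given
point of $U$ lies in $U$.

(2) Since each $\gamma_w$ is injective, (1) shows that $K$ has no
isolated point. Hence $U$ is infinite. Each $\gamma_w$ has at most one
fixed point, so some $p\in U$ is moved by all the finitely many
$\gamma_w$ with $w\in W_1\cup\dots\cup W_n$. By continuity, a small
enough neighbourhood $U_0$ of $p$ will do.
\end{proof}

Put $A=C(K)$ and $X=C({\mathcal G})$, where
${\mathcal G}=\{(\gamma_i(y),y) ;\ y\in K,\ 1\leq i\leq N\}\subset K^2$.
For $a,b\in A$ and $f,g\in X$ let
\begin{align*}
(a\cdot f\cdot b)(x,y)&=a(x)f(x,y)b(y),\\
(f|g)_A(y)&=\sum_{i=1}^N\overline{f(\gamma_i(y),y)}\,g(\gamma_i(y),y).
\end{align*}
The norm $\|(f|f)_A\|^{1/2}$ is equivalent to $\|f\|_\infty$, so $X$ is
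a Hilbert bimodule over $A$. We write $\Lc(X)$ for the adjointable
operators on $X$, and $\Kc(X)$ for the closed span of the operators
$\theta_{f,g}:h\mapsto f\cdot(g|h)_A$. The left action
$\phi:A\to\Lc(X)$ is unital, and it is injective because $K$ is
self-similar.

\medskip
\noindent
{\bf Definition} (\cite{KW}). $\Og$ is the Cuntz-Pimsner algebra of $X$.
\medskip

Thus, by \cite{Pi}, $\Og$ is the universal $C^*$-algebra generated by a
copy of $A$ and elements $S_f$, linear in $f\in X$, subject to
\[
aS_fb=S_{a\cdot f\cdot b},\qquad S_f^*S_g=(f|g)_A,\qquad
a=i_K(\phi(a))\ \text{ if }\phi(a)\in\Kc(X).
\]
Here $i_K:\Kc(X)\to\Og$ is the $*$-homomorphism with
$i_K(\theta_{f,g})=S_fS_g^*$. It satisfies $i_K(Q)S_f=S_{Qf}$. The
algebra $A$ embeds in $\Og$, and its unit $I$ is the unit of $\Og$. In
particular $f\mapsto S_f$ is isometric. The gauge action of the circle
fixes $A$ and multiplies each $S_f$ by $e^{it}$. Averaging over it gives
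a faithful conditional expectation $E$ on $\Og$.

Let $X_0=A$, and for $n\geq 1$ let $X_n\subset\Og$ be the closed span of
the products $S_{f_1}\cdots S_{f_n}$. A product of subspaces will mean
the linear span of the products of their elements. The relations give
\begin{equation}\label{eq:grading}
X_pX_q\subset X_{p+q},\qquad\text{and}\qquad
X_p^*X_q\subset X_{q-p}\ \text{ if }p\leq q .
\end{equation}
Hence the spaces $X_pX_q^*$ span a dense $*$-subalgebra
${\mathcal O}^{alg}$ of $\Og$. On $X_pX_q^*$ the map $E$ is the identity
if $p=q$ and is zero otherwise. By \eqref{eq:grading}, $X_n$ is a
Hilbert $A$-module with inner product $s^*t$, and the closed span
$\Fc_n$ of the spaces $X_kX_k^*$, $0\leq k\leq n$, is a $C^*$-algebra
which acts on $X_n$ by left multiplication.

The next lemma is a standard fact about all Cuntz-Pimsner algebras, due
to Pimsner \cite{Pi} (see also \cite{FMR}). It is quoted without proof in
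\cite{KW}. We include the argument for completeness.

\begin{lemma}\label{lemma:core}
The action of $\Fc_n$ on $X_n$ is faithful. Consequently, for positive
$T\in\Fc_n$,
\[
\|T\|=\sup\{\|s^*Ts\| ;\ s\in X_n,\ \|s\|\leq 1\}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $n\geq 1$ and
let $T\in\Fc_n$ satisfy $TX_n=0$. For $f\in X$, the element
$S_f^*T^*TS_f$ lies in $\Fc_{n-1}$ and annihilates $X_{n-1}$. Hence
$TS_f=0$.

The closed span $J$ of the spaces $X_kX_k^*$, $1\leq k\leq n$, is an
ideal of $\Fc_n$. So $A+J$ is closed, and $T=a-h$ with $a\in A$ and
$h\in J$. Let $(e_\lambda)$ be an approximate unit of $\Kc(X)$ and put
$u_\lambda=i_K(e_\lambda)$. Then $Tu_\lambda=0$. Also
$u_\lambda S_f\to S_f$ for all $f$, which gives $hu_\lambda\to h$. Thus
$h=\lim au_\lambda=\lim i_K(\phi(a)e_\lambda)$, and so $h=i_K(Q)$ for
some $Q\in\Kc(X)$. Now $0=TS_f=S_{\phi(a)f-Qf}$ for all $f$, whence
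$\phi(a)=Q\in\Kc(X)$. The last defining relation gives $a=i_K(Q)=h$,
that is, $T=0$.

An injective $*$-homomorphism is isometric. Applying this to $T^{1/2}$
for positive $T\in\Fc_n$ gives the formula.
\end{proof}

\section{Pure infiniteness and simplicity}
Define $L:A\to A$ by $L(a)=\sum_{i=1}^N a\circ\gamma_i$, so that
$L^m(a)=\sum_{w\in W_m}a\circ\gamma_w$. Let $D=S_{\mathbf 1}$, where
${\mathbf 1}\in X$ is the constant function $1$. Since
\[
(S_f^*aS_f)(y)=\sum_{i=1}^N|f(\gamma_i(y),y)|^2\,a(\gamma_i(y)),
\]
every positive $a\in A$ and every $f\in X$ satisfy
\begin{equation}\label{eq:L}
D^*aD=L(a)\qquad\text{and}\qquad S_f^*aS_f\leq\|f\|_\infty^2\,L(a).
\end{equation}

\begin{lemma}\label{lemma:invertible}
If $a\in A$ is positive and non-zero, then $(D^m)^*aD^m$ is invertible
for some $m\geq 1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:K}(1) there is a word $w\in W_m$ with
$a\circ\gamma_w>0$ everywhere on $K$. By \eqref{eq:L},
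$(D^m)^*aD^m=L^m(a)\geq a\circ\gamma_w$.
\end{proof}

\begin{lemma}\label{lemma:bump}
Suppose that $K$ has more than one point. Let $U\subset K$ be non-empty
and open, and let $n\geq 1$. Then there is a non-zero positive $b\in A$,
vanishing outside $U$, such that $bX_kb=0$ for $1\leq k\leq n$.
\end{lemma}

\begin{proof}
Take $U_0$ as in Lemma \ref{lemma:K}(2), and any non-zero positive
$b\in A$ vanishing outside $U_0$. Let $1\leq k\leq n$. Then
$b\cdot(b\circ\gamma_w)=0$ for all $w\in W_k$, so $b^2L^k(b^2)=0$. For
$t=S_{f_1}\cdots S_{f_k}$, using \eqref{eq:L} $k$ times gives
$t^*b^2t\leq CL^k(b^2)$ with a constant $C$. Hence
\[
(btb)^*(btb)=b\,(t^*b^2t)\,b\leq C\,b^2L^k(b^2)=0 .
\]
Such elements $t$ span a dense subspace of $X_k$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\gamma=(\gamma_1,\dots,\gamma_N)$, $N\geq 2$, be a system of proper
contractions of a compact metric space $K$ with
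$K=\bigcup_i\gamma_i(K)$. Suppose that $K$ has more than one point, as
is the case under the open set condition in $K$. Then for every non-zero
positive $T\in\Og$ there is $z\in\Og$ with $z^*Tz=I$, and $\Og$ is
simple and purely infinite.
\end{thm}

\begin{proof}
Since $E$ is faithful, we may scale $T$ so that $\|E(T)\|=3$. By
approximating $T^{1/2}$, we find a positive $R\in{\mathcal O}^{alg}$
with $\|T-R\|<1$. Fix $n\geq 1$ such that $R$ lies in the span of the
spaces $X_pX_q^*$ with $p,q\leq n$. Then $E(R)$ is a positive element of
$\Fc_n$ and $\|E(R)\|>2$. By Lemma \ref{lemma:core} there is $s\in X_n$
with $\|s\|\leq 1$ such that the positive function
\[
a:=s^*E(R)s\in A
\]
has norm greater than $2$. So the open set $U=\{x\in K ;\ a(x)>2\}$ is
non-empty. Choose $b$ for $U$ and $n$ by Lemma \ref{lemma:bump}.

The difference $R-E(R)$ is a sum of elements of spaces $X_pX_q^*$ with
$p\neq q$ and $p,q\leq n$. By \eqref{eq:grading},
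$s^*X_pX_q^*s\subset X_{n-p}^*X_{n-q}$, and this is contained in
$X_{p-q}$ if $p>q$ and in $X_{q-p}^*$ if $p<q$. Therefore
$bs^*(R-E(R))sb=0$, that is, $bs^*Rsb=ab^2$. Since $T\geq R-I$,
$s^*s\leq I$ and $b$ vanishes outside $U$, we get
\[
bs^*Tsb\ \geq\ ab^2-b^2\ \geq\ b^2 .
\]
Apply Lemma \ref{lemma:invertible} to $b^2$ and put $t=sbD^m$. Then
$t^*Tt\geq(D^m)^*b^2D^m$, so $t^*Tt$ is invertible. The element
$z=t(t^*Tt)^{-1/2}$ satisfies $z^*Tz=I$.

It follows that every non-zero ideal contains $I$, so $\Og$ is simple.
Moreover $v=T^{1/2}z$ is an isometry, and $vv^*$ lies in the hereditary
subalgebra generated by $T$. Thus every non-zero hereditary subalgebra
contains a projection equivalent to $I$. Finally, take for $T$ a
non-zero positive function on $K$ which vanishes somewhere. Then
$T^{1/2}$ is not invertible, so the isometry $v$ is not unitary. Hence
$I$ is infinite, and $\Og$ is purely infinite.
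\end{proof}

\noindent
{\bf Remark}. The hypothesis on $K$ is necessary. If $K$ is a point,
then $X$ is one-dimensional and $\Og\cong C({\mathbb T})$.

\section{Examples}
We close with systems which are covered by Theorem \ref{thm:main}
although the open set condition fails. Note that a set $V$ as in that
condition is dense in $K$. Indeed, by Lemma \ref{lemma:K}(1) every
non-empty open set contains some $\gamma_w(V)$, and
$\gamma_w(V)\subset V$.

\medskip
\noindent
{\bf Example 4.1.} (crossing cographs) For $\frac12\leq\lambda<1$
consider
\[
\gamma_1(y)=\lambda y\quad\text{and}\quad\gamma_2(y)=1-\lambda y
\]
on $K=[0,1]$. The two cographs meet at $(\frac12,\frac1{2\lambda})$. For
$\lambda=\frac12$ these maps are the inverse branches of the tent map,
treated in \cite[Example 4.3]{KW}. For $\lambda>\frac12$ and any dense
open $V\subset K$, both $\gamma_1(V)$ and $\gamma_2(V)$ contain dense
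open subsets of $(1-\lambda,\lambda)$, so they intersect. Hence the open
set condition fails. The algebra $\Og$ is simple and purely infinite for
all these values of $\lambda$.

\medskip
\noindent
{\bf Example 4.2.} (cographs sharing a segment) Mampusti, Mundey and
Seaton \cite{MMS} consider the proper contractions
\[
\gamma_1(y)=\frac y2,\qquad\gamma_2(y)=1-\frac y2,\qquad
\gamma_3(y)=\max\Bigl\{\frac y2,\ \frac y4+\frac18\Bigr\}
\]
of $K=[0,1]$. Here $\gamma_1=\gamma_3$ on $[\frac12,1]$, and every dense
set meets this interval, so the open set condition fails. Again $\Og$ is
simple and purely infinite by Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AS} R. J. Archbold and J. S. Spielberg,
{\it Topologically free actions and ideals in discrete $C^*$-dynamical
systems}, Proc. Edinburgh Math. Soc. {\bf 37} (1994), 119--124.

\bibitem{BKL} K. Bardadyn, B. K. Kwa\'sniewski and A. V. Lebedev,
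{\it On $C^*$-algebras associated to transfer operators for
countable-to-one maps}, arXiv:2202.03802.

\bibitem{C} J. Cuntz,
{\it Simple $C^*$-algebras generated by isometries},
Comm. Math. Phys. {\bf 57} (1977), 173--185.

\bibitem{FMR} N. J. Fowler, P. S. Muhly and I. Raeburn,
{\it Representations of Cuntz-Pimsner algebras},
Indiana Univ. Math. J. {\bf 52} (2003), 569--605.

\bibitem{IMV} M. Ionescu, P. S. Muhly and V. Vega,
{\it Markov operators and $C^*$-algebras}, arXiv:0910.3688.

\bibitem{IW} M. Ionescu and Y. Watatani,
{\it $C^*$-algebras associated with Mauldin-Williams graphs},
arXiv:math/0410480.

\bibitem{KW2} T. Kajiwara and Y. Watatani,
{\it $C^*$-algebras associated with complex dynamical systems},
arXiv:math/0309293.

\bibitem{KW} T. Kajiwara and Y. Watatani,
{\it $C^*$-algebras associated with self-similar sets},
J. Operator Theory {\bf 56} (2006), 225--247. Statement numbers refer to
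arXiv:math/0312481.

\bibitem{Ka1} T. Katsura,
{\it A class of $C^*$-algebras generalizing both graph algebras and
homeomorphism $C^*$-algebras I, fundamental results},
arXiv:math/0207252.

\bibitem{Ka4} T. Katsura,
{\it A class of $C^*$-algebras generalizing both graph algebras and
homeomorphism $C^*$-algebras IV, pure infiniteness},
arXiv:math/0509343.

\bibitem{MMS} M. Mampusti, A. Mundey and N. Seaton,
{\it Intrinsic Hutchinson measures and KMS states for iterated function
systems with large overlaps}, arXiv:2610.09741.

\bibitem{MT} P. S. Muhly and M. Tomforde,
{\it Topological quivers}, Internat. J. Math. {\bf 16} (2005), 693--755.

\bibitem{MS} M. Mukohara and Y. Suzuki,
{\it Stabilization theorem and symmetric structure of Cuntz-Pimsner
algebras}, arXiv:2605.21128.

\bibitem{Pi} M. Pimsner,
{\it A class of $C^*$-algebras generalizing both Cuntz-Krieger algebras
and crossed products by ${\mathbb Z}$}, Free probability theory, Fields
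Inst. Commun. {\bf 12}, Amer. Math. Soc., 1997, 189--212.

\bibitem{S} J. Schweizer,
{\it Dilations of $C^*$-correspondences and the simplicity of
Cuntz-Pimsner algebras}, J. Funct. Anal. {\bf 180} (2001), 404--425.

\end{thebibliography}

\end{document}
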